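# WEIGHTED QUADRATIC VARIATIONS OF FRACTIONAL BROWNIAN MOTION AT $H=1/4$: A NECESSARY AND SUFFICIENT CONDITION ON THE WEIGHT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the weighted quadratic variations of fractional Brownian motion with Hurst index $1/4$ converge in law if and only if the weight is locally square integrable. No smoothness is needed, although the limit involves the second derivative of the weight, and the convergence holds at the level of processes. The same criterion governs weighted Breuer–Major sums of any Hermite rank $q\ge2$ for $\frac1{2q}\le H<1-\frac1{2q}$. As an application, we determine exactly the functions for which the Burdzy–Swanson change of variable formula holds.

## 1. Introduction

Let $B$ be a fractional Brownian motion with Hurst index $H\in(0,1)$, and set
$$X_k=n^H(B_{(k+1)/n}-B_{k/n}),\qquad \rho(m)=\tfrac12\big(|m+1|^{2H}+|m-1|^{2H}-2|m|^{2H}\big).$$
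Let $\gamma$ be the standard Gaussian measure and $H_r$ the monic Hermite polynomials. Consider a real Borel function $g=\sum_{r\ge q}a_rH_r\in L^2(\gamma)$ of Hermite rank $q\ge2$, so that $a_q\neq0$. For a Borel function $f:\mathbb R\to\mathbb R$, put
$$V_n(f,g)_t=\frac1{\sqrt n}\sum_{k=0}^{\lfloor nt\rfloor-1}f(B_{k/n})\,g(X_k),\qquad t\in[0,1].$$
When $H<1-\frac1{2q}$, we write $\sigma_g^2=\sum_{r\ge q}r!\,a_r^2\sum_{m\in\mathbb Z}\rho(m)^r$. Throughout, $W$ is a standard Brownian motion independent of $B$.

For $g=H_q$ and smooth $f$, the behavior of $V_n=V_n(f,g)_1$ is known:

- if $H<\frac1{2q}$, then $n^{qH-1/2}V_n\to(-\frac12)^q\int_0^1f^{(q)}(B_s)\,ds$ in $L^2$ [18];
- if $\frac1{2q}<H<1-\frac1{2q}$, then $V_n\to\sigma_g\int_0^1f(B_s)\,dW_s$ in law [18];
- if $H=\frac1{2q}$, then $V_n$ converges in law to the sum of these two limits;
- if $H\ge1-\frac1{2q}$, a normalization larger than $\sqrt n$ is required [18].

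The critical case is due to Nourdin and Réveillac [20] for $q=2$, with $f\in\mathscr C^4$, and to Nourdin and Nualart [17] for general $q$. Ma and Nualart [14] obtained rates of convergence in the second case for $f\in\mathscr C^{2q}$. Liu and Tindel [12] and Liu and Wang [13] treated weights that are rough paths controlled by $B$. To our knowledge, all earlier results at the critical index require $f$ to have derivatives, as the form of the limit suggests they should.

In fact no derivative is needed. We show that, for $H=\frac1{2q}$, the map
$$f\mapsto A(f)=\int_0^\cdot f^{(q)}(B_s)\,ds,\qquad f\in\mathscr C^q,\tag{1.1}$$
has a unique continuous linear extension from $L^2_{\rm loc}(\mathbb R)$ to the space of continuous processes on $[0,1]$, equipped with uniform convergence in probability. We keep the notation $A(f)$ for it. For example, it can be computed by mollifying $f$.

Below, convergence of pairs of processes takes place in $\mathscr C([0,1])\times\mathscr D([0,1])$.

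**Theorem 1.1.** *Let $H=1/4$, let $f:\mathbb R\to\mathbb R$ be Borel, and set*
$$G_n(t)=\frac1{\sqrt n}\sum_{k=0}^{\lfloor nt\rfloor-1}f(B_{k/n})\big[\sqrt n\,(B_{(k+1)/n}-B_{k/n})^2-1\big].$$
*The following are equivalent:*

(a) *$f\in L^2_{\rm loc}(\mathbb R)$;*

(b) *$G_n(1)$ converges in law;*

(c) *some subsequence of $(G_n(1))$ is tight.*

*In that case, with $C_{1/4}^2=2\sum_m\rho(m)^2$ and $A$ as in (1.1) for $q=2$,*
$$(B,G_n)\xrightarrow[n\to\infty]{\rm Law}\Big(B,\ C_{1/4}\int_0^\cdot f(B_s)\,dW_s+\frac14A(f)\Big).$$

Thus every bounded Borel weight is admissible, and $|x|^{-\alpha}\mathbf 1_{x\neq0}$ is admissible exactly when $\alpha<1/2$. Theorem 1.1 is the case $g=H_2$, $H=1/4$ of the next result, which covers the whole range in which the normalization is $\sqrt n$.

**Theorem 1.2.** *Let $g\in L^2(\gamma)$ have Hermite rank $q\ge2$, let $\frac1{2q}\le H<1-\frac1{2q}$, and let $f:\mathbb R\to\mathbb R$ be Borel. If $f\in L^2_{\rm loc}(\mathbb R)$, then*
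$$(B,V_n(f,g))\xrightarrow[n\to\infty]{\rm Law}\Big(B,\ \sigma_g\int_0^\cdot f(B_s)\,dW_s+\mathbf 1_{\{H=\frac1{2q}\}}\,a_q\big(-\tfrac12\big)^qA(f)\Big).\tag{1.2}$$
*If $f\notin L^2_{\rm loc}(\mathbb R)$, then no subsequence of $(V_n(f,g)_1)$ is tight.*

For $f\equiv1$, functional Breuer–Major theorems under the sole moment condition $g\in L^2(\gamma)$ are the subject of the recent works [1, 15, 16]. For $A(f)$, compare the constructions of additive functionals with distributional integrands of regularity greater than $-1/(2H)$ in [6, 11]. Here $f^{(q)}$ has Sobolev regularity exactly $-1/(2H)$.

Our application concerns, for $H=1/4$, the midpoint sums
$$T_n(u)_t=\sum_{k=1}^{\lfloor nt/2\rfloor}u(B_{(2k-1)/n})\,(B_{2k/n}-B_{(2k-2)/n}).$$
Burdzy and Swanson [5] and Nourdin and Réveillac [20] showed that, for smooth $f$, the limit of $T_n(f')$ satisfies a change of variable formula with an Itô correction. Harnett and Nualart [10] proved a functional version. Both [20] and [10] assume $f\in\mathscr C^9$. The exact condition turns out to be the Sobolev condition that Föllmer, Protter and Shiryaev [8] used for Brownian motion.

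**Theorem 1.3.** *Let $H=1/4$ and let $u:\mathbb R\to\mathbb R$ be Borel. The following are equivalent:*

(a) *$u$ coincides a.e. with an element of $W^{1,2}_{\rm loc}(\mathbb R)$;*

(b) *$T_n(u)_1$ converges in law;*

(c) *some subsequence of $(T_n(u)_1)$ is tight.*

*In that case, if $f$ is a primitive of $u$ and $\kappa^2=2\sum_m(-1)^m\rho(m)^2$, then*
$$(B,T_n(u))\xrightarrow[n\to\infty]{\rm Law}\Big(B,\ f(B)-f(0)-\frac\kappa2\int_0^\cdot f''(B_s)\,dW_s\Big).$$

The sufficiency statements rest on a maximal inequality in which only the $L^2$ norm of the weight appears. Its proof combines Fourier analysis in the space variable, as in Berman's work on local times [2], with a martingale decomposition in the style of Gordin [9]. For necessity, we extract a white noise from the sampled path and apply a concentration function inequality.

Section 2 collects the tools we need. Theorems 1.1 and 1.2 are proved in Section 3, and Theorem 1.3 in Section 4.

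## 2. Preliminaries and notation

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_\gamma$ for that of $L^2(\gamma)$. The letter $N$ denotes a standard Gaussian variable. Unless otherwise stated, the positive constants $c,C$ depend only on $H$ and $q$.

Set $\theta=\min(H,1-H)$ and $\beta_s=n^HB_{s/n}$. Then $\beta$ has the law of $B$, and $X_k=\beta_{k+1}-\beta_k$. We have $E[X_jX_k]=\rho(j-k)$, $|\rho(m)|\le C(1+|m|)^{2H-2}$ and
$$E[\beta_sX_k]=\tfrac12\big((k+1)^{2H}-k^{2H}-|k+1-s|^{2H}+|k-s|^{2H}\big).\tag{2.1}$$
In particular,
$$|E[\beta_sX_k]|\le Cm^{H-\theta}\qquad\text{for }0\le s,k\le m,\ m\ge1.\tag{2.2}$$

We use the Mandelbrot–Van Ness representation
$$\beta_t=c_H\int_{\mathbb R}\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\,dw_s,\qquad t\in\mathbb R,$$
and denote by $\mathcal F_t$ the $\sigma$-field generated by the increments of $w$ before time $t$. For $j\ge0$, it gives
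$$\operatorname{Var}(\beta_{j+m}\mid\mathcal F_j)=c_1m^{2H}\quad(m>0),\qquad \nu_m^2:=\operatorname{Var}E[X_{j+m}\mid\mathcal F_j]\le Cm^{2H-2}\quad(m\ge1).\tag{2.3}$$

**Lemma 2.1.** (i) *For $s>0$ and every measurable functional $\Psi\ge0$,*
$$E\,\Psi\big((B_{s+t})_{t\ge0}\big)\le Cs^{-H}\int_{\mathbb R}E\,\Psi\big((x+B_t)_{t\ge0}\big)\,dx.$$

(ii) *There is $\tau\in(0,\frac12]$, depending only on $H$, such that $(\beta_k)_{1\le k\le n}$ has the law of $(Y_k+\tau Z_k)_{1\le k\le n}$. Here $Y$ is a centered Gaussian vector and the $Z_k$ are i.i.d. standard Gaussian variables independent of $Y$.*

*Proof.* (i) Apply (2.3) to the fractional Brownian motion $t\mapsto B_{s-t}-B_s$. It shows that, given $(B_{s+t}-B_s)_{t\ge0}$, the variable $B_s$ is Gaussian with variance at least $c_1s^{2H}$. Its conditional density is therefore at most $Cs^{-H}$. Conclude by stationarity of the increments.

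(ii) By the spectral representation of $B$ and Parseval's identity on $[-\pi,\pi]$,
$$\operatorname{Var}\sum_{k=1}^nb_k\beta_k=c\int_{\mathbb R}\Big|\sum_{k=1}^nb_k(e^{ik\lambda}-1)\Big|^2\frac{d\lambda}{|\lambda|^{1+2H}}\ge c'\sum_{k=1}^nb_k^2.$$
Hence the covariance matrix minus $\tau^2I$ is nonnegative for small $\tau$. $\square$

Let $e_r=H_r/\sqrt{r!}$. For a complex function $v\in L^2(\gamma)$, put $v_r=E[v(N)e_r(N)]$. The following facts can be found in [19]. Mehler's formula states that
$$E\,v\big(\nu z+\sqrt{1-\nu^2}\,N\big)=\sum_{r\ge0}\nu^rv_re_r(z),\qquad |\nu|<1.\tag{2.4}$$
By hypercontractivity, $\|e_r(N)\|_p\le p^{r/2}$ for $p\ge2$, and the $L^2$ and $L^4$ norms are equivalent on a finite sum of Wiener chaoses.

Let $D_k$ be the Malliavin derivative in the direction of $X_k$, so that $D_kB_t=E[B_tX_k]$. If $\Phi$ is a polynomial functional of $B$, the product and duality formulas give $E[\Phi H_r(X_k)]=E[D_k^r\Phi]$ and
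$$E[\Phi H_r(X_j)H_r(X_k)]=\sum_{l=0}^rl!\binom rl^2\rho(j-k)^l\,E[D_j^{r-l}D_k^{r-l}\Phi].\tag{2.5}$$

Finally, we use three published results.

**(BM)** Let $g$ be a polynomial of Hermite rank at least $q\ge2$, and let $H<1-\frac1{2q}$. Then the finite-dimensional distributions of $(B,V_n(1,g))$ converge to those of $(B,\sigma_gW)$. This is the Breuer–Major theorem [4] combined with the Peccati–Tudor theorem [21].

**(E)** (Esseen [7].) Let $\xi_1,\dots,\xi_m$ be independent real variables, and let $\tilde\xi_k$ be the difference of two independent copies of $\xi_k$. Then, with an absolute constant $C$,
$$\sup_xP\Big(\Big|\sum_k\xi_k-x\Big|\le1\Big)\le C\Big(\sum_kE[\tilde\xi_k^{\,2}\wedge1]\Big)^{-1/2}.$$

**(HN)** ([10, Theorem 4.3 and Section 5].) The convergence stated in Theorem 1.3 holds for $u=f'$ with $f\in\mathscr C_c^\infty(\mathbb R)$.

## 3. Proof of Theorems 1.1 and 1.2

In this section $q\ge2$ and $\frac1{2q}\le H<1-\frac1{2q}$. Thus $\sum_m|\rho(m)|^q<\infty$. Moreover $r\theta\ge\frac12$ for all $r\ge q$, with equality only when $r=q$ and $H=\frac1{2q}$.

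For $\eta\ne0$ and $v\in L^2(\gamma)$, define
$$|v|_\eta=\|v\|_\gamma+\sum_{r<q}\frac{|v_r|}{|\eta|^{q-r}}.$$
This equals $\|v\|_\gamma$ when $v$ has rank at least $q$. The additional terms will be useful in Section 4. We first estimate a single Fourier mode.

**Lemma 3.1.** (i) *Let $K\ge1$, let $b$ be real with $|b|\le K|\eta|$, and let $\tilde v(y)=e^{iby}v(y)$. Then*
$$|\tilde v_r|\le C(K|\eta|)^{(q-r)_+}|v|_\eta\qquad\text{for all }r\ge0.$$

(ii) *For every finite set $I$ of nonnegative integers,*
$$E\Big|\sum_{k\in I}e^{i\eta\beta_k}v(X_k)\Big|^2\le C\,|I|\,|v|_\eta^2.$$

*Proof.* (i) For $r\ge q$, use $|\tilde v_r|\le\|v\|_\gamma$. For $r<q$, write
$$e^{iby}=\sum_{l<q-r}\frac{(iby)^l}{l!}+O(|by|^{q-r}).$$
The remainder contributes at most $C|b|^{q-r}\|v\|_\gamma$ to $\tilde v_r$. The quantity $E[v(N)N^le_r(N)]$ is a linear combination of the $v_s$ with $s\le r+l$. Each of these is at most $|\eta|^{q-r-l}|v|_\eta$ in modulus, as one sees by treating $|\eta|\le1$ and $|\eta|>1$ separately. The claim follows.

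(ii) By stationarity, it suffices to prove $\sum_{m\ge0}|\Gamma(m)|\le C|v|_\eta^2$, where
$$\Gamma(m)=E\big[e^{i\eta\beta_m}\overline{v(X_0)}\,v(X_m)\big].$$
We always have $|\Gamma(m)|\le\|v\|_\gamma^2$. For $m$ larger than a constant, $|\rho(m)|\le\frac12$, and (2.2) allows us to write
$$\beta_m=b'X_0+bX_m+U,\qquad |b|+|b'|\le Cm^{H-\theta},\qquad \operatorname{Var}U\ge m^{2H}/2,$$
with $U$ independent of $(X_0,X_m)$. Integrate out $U$, and expand $e^{i\eta b'y}\overline{v(y)}$ and $e^{i\eta by}v(y)$ in Hermite series. Using (i) for the terms of order $r<q$, and the Cauchy–Schwarz inequality for the others, we obtain
$$\begin{aligned}|\Gamma(m)|&\le C|v|_\eta^2\,e^{-\eta^2m^{2H}/4}\sum_{r=0}^q|\rho(m)|^r(|\eta|m^{H-\theta})^{2(q-r)}\\&\le C|v|_\eta^2\Big(|\rho(m)|^q+e^{-\eta^2m^{2H}/4}(|\eta|m^{H-\theta})^{2q}\Big).\end{aligned}$$
The first term in parentheses is summable. If $H>\frac12$, the second is at most $Cm^{-2q\theta}$, which is summable as well. If $H\le\frac12$, then $H=\theta$ and
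$$|\eta|^{2q}\sum_{m\ge1}e^{-\eta^2m^{2H}/4}\le\begin{cases}C|\eta|^{2q-1/H},&|\eta|\le1,\\ C|\eta|^{2q}e^{-\eta^2/8},&|\eta|>1.\end{cases}$$
This is bounded because $2q\ge1/H$. $\square$

For a Borel function $F\in L^2(dx\otimes\gamma)$, let $\hat F(\xi,y)=\int e^{-i\xi x}F(x,y)\,dx$ be its partial Fourier transform, and set
$$[F]_n^2=\int_{\mathbb R}|\hat F(\xi,\cdot)|_\eta^2\,d\xi,\qquad \eta=n^{-H}\xi.$$
Note that $\|F\|_{L^2(dx\otimes\gamma)}\le[F]_n$. If $F(x,y)=f(x)g(y)$ with $g$ of rank at least $q$, then $[F]_n=\sqrt{2\pi}\,\|f\|_{L^2}\|g\|_\gamma$.

**Proposition 3.2.** *For every $I\subset\{1,\dots,n-1\}$,*
$$\Big\|\max_{1\le j\le n}\Big|\sum_{k\in I,\,k<j}F(B_{k/n},X_k)\Big|\,\Big\|_2\le C\sqrt n\,[F]_n.$$

*Proof.* We may assume $[F]_n=1$. Let $\zeta_k=\mathbf 1_I(k)F(B_{k/n},X_k)$ and $S_j=\sum_{k<j}\zeta_k$.

STEP 1. We bound $S_n$. Fix $d=2^i<n$ and let $J=\{k-d:k\in I,\ d\le k<2d\}$. Lemma 2.1(i) with $s=d/n$, Plancherel's identity and Lemma 3.1(ii) give
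$$\begin{aligned}E\Big|\sum_{d\le k<2d}\zeta_k\Big|^2&\le C(n/d)^H\int E\Big|\sum_{k\in J}F(x+B_{k/n},X_k)\Big|^2dx\\&=C(n/d)^H\int E\Big|\sum_{k\in J}e^{i\eta\beta_k}\hat F(\xi,X_k)\Big|^2\frac{d\xi}{2\pi}\le Cn^Hd^{1-H}.\end{aligned}$$
Summing the square roots over $i$ yields $\|S_n\|_2\le C\sqrt n$.

STEP 2. Since $S_j$ is $\mathcal F_j$-measurable,
$$S_j=E[S_n\mid\mathcal F_j]-\sum_{m=0}^{n}E[\zeta_{j+m}\mid\mathcal F_j].\tag{3.1}$$
The first term is controlled by Doob's inequality and Step 1. By Lemma 2.1(i), $E\zeta_k^2\le C(n/k)^H$. Hence, for each $m$,
$$E\max_j|E[\zeta_{j+m}\mid\mathcal F_j]|^2\le\sum_kE\zeta_k^2\le Cn.$$
It remains to treat the terms $m\ge m_0$ of (3.1), for a constant $m_0$ that we are free to choose.

STEP 3. Let $k=j+m\in I$ with $m\ge m_0$. Write $E[X_k\mid\mathcal F_j]=\nu_mN_{j,m}$ with $N_{j,m}$ standard Gaussian. (If $\nu_m=0$, the terms involving $N_{j,m}$ below vanish.)

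Given $\mathcal F_j$, the pair $(\beta_k,X_k)$ is Gaussian with variances $c_1m^{2H}$ and $1-\nu_m^2$. By (2.2) and (2.3), its conditional covariance is at most
$$|E[\beta_mX_m]|+m^H\nu_m\le Cm^{H-\theta}$$
in modulus. For $m_0$ large, we thus have $\beta_k=bX_k+U$ with $|b|\le Cm^{H-\theta}$, where $U$ is conditionally independent of $X_k$ and has conditional variance at least $c_1m^{2H}/2$. Parseval's identity in the variable $U$ gives
$$E[\zeta_k\mid\mathcal F_j]=\frac1{2\pi}\int E[e^{i\eta U}\mid\mathcal F_j]\;E[e^{i\eta bX_k}\hat F(\xi,X_k)\mid\mathcal F_j]\,d\xi.$$
The first factor has modulus at most $e^{-c\eta^2m^{2H}}$. By (2.4) and Lemma 3.1(i), the second has modulus at most
$$C|\hat F(\xi,\cdot)|_\eta\sum_{r\ge0}\nu_m^r\,(|\eta|m^{H-\theta})^{(q-r)_+}|e_r(N_{j,m})|.$$
For $0\le l\le q$, the Cauchy–Schwarz inequality and $d\xi=n^Hd\eta$ give
$$\int e^{-c\eta^2m^{2H}}(|\eta|m^{H-\theta})^l\,|\hat F(\xi,\cdot)|_\eta\,d\xi\le C(n/m)^{H/2}m^{-\theta l}.$$
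Consequently,
$$|E[\zeta_k\mid\mathcal F_j]|\le C(n/m)^{H/2}\big(m^{-q\theta}+\Lambda_{j,m}\big),\qquad \Lambda_{j,m}=\sum_{r\ge1}\nu_m^r\,m^{-\theta(q-r)_+}|e_r(N_{j,m})|.$$

STEP 4. The number $\alpha_0=1-H+(q-1)\theta$ exceeds $\frac12$. Choose $\alpha\in(\frac12,\alpha_0]$ with $\alpha<1-\frac H2$, and define $p>2$ by $1/p=\alpha-\frac12$. Enlarge $m_0$ so that $\sqrt p\,\nu_m\le\frac12$ for $m\ge m_0$.

Since $\nu_m\le Cm^{H-1}\le Cm^{-\theta}$, hypercontractivity gives $\|\Lambda_{j,m}\|_p\le Cm^{-\alpha_0}$. Therefore $\|\max_j\Lambda_{j,m}\|_2\le Cn^{1/p}m^{-\alpha}$. Using $q\theta\ge\frac12$, we conclude that
$$\sum_{m=m_0}^n\Big\|\max_j|E[\zeta_{j+m}\mid\mathcal F_j]|\Big\|_2\le Cn^{H/2}\sum_{m=1}^nm^{-H/2}\big(m^{-1/2}+n^{1/p}m^{-\alpha}\big)\le C\sqrt n.\qquad\square$$

Next we need the limit theorem on a dense class. For a single Hermite polynomial and a fixed time, it goes back to [17, 18, 20]. We give a short proof of the form required here, using a block approximation as in [18].

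**Lemma 3.3.** *The convergence (1.2) holds when $f$ and $g$ are polynomials, with $A(f)$ given by (1.1).*

*Proof.* Constants may depend on $f$ and $g$. By (2.2), $|D_kB_t|\le Cn^{-\theta}$ for $t\in[0,1]$ and $k\le n$. Hence, for $r\ge q$, formula (2.5) gives
$$\big|E[f(B_{j/n})f(B_{k/n})H_r(X_j)H_r(X_k)]\big|\le C\big(|\rho(j-k)|^r+n^{-1}\big).$$
Summing over $j,k$ and using hypercontractivity, we get
$$E|V_n(f,g)_t-V_n(f,g)_s|^4\le C\Big(\frac{\lfloor nt\rfloor-\lfloor ns\rfloor}n\Big)^2.$$
By the usual criterion [3, Section 13], it suffices to identify the finite-dimensional limits jointly with $B$.

Fix $t\in[0,1]$, $r\ge q$ and an integer $M\ge1$, and let $t_i=i/M$. For $\lfloor nt_i\rfloor\le k<\lfloor nt_{i+1}\rfloor$, set $w_k=f(B_{k/n})-f(B_{t_i})$. Put
$$\Delta_n=\frac1{\sqrt n}\sum_{k<\lfloor nt\rfloor}w_kH_r(X_k),\qquad \Delta=\mathbf 1_{\{rH=1/2\}}\big(-\tfrac12\big)^r\int_0^tf^{(r)}(B_s)\,ds.$$
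We claim that
$$\limsup_{n\to\infty}E(\Delta_n-\Delta)^2\le CM^{-2H}.\tag{3.2}$$
Expand $E\Delta_n^2$ by (2.5), with $\Phi=w_jw_k$, and consider each value of $l$.

- The term $l=r$ is at most $C\max_kEw_k^2\le C(M^{-1}+n^{-1})^{2H}$.
- A term with $0<l<r$ is at most $C\sum_{m=0}^n|\rho(m)|^ln^{-2\theta(r-l)}$. If $H\le\frac12$, this tends to zero because $\rho$ is summable. If $H>\frac12$, it tends to zero by dominated convergence, the summand being at most $C(1+m)^{-2\theta r}$.
- The term $l=0$ is $O(n^{1-2r\theta})$. It tends to zero unless $rH=\frac12$.

Suppose then that $rH=\frac12$, so that $H<\frac12$, and put $\bar D_k=n^HD_k$. The variables $\bar D_kB_{s'}$ are uniformly bounded. If $k/n\to s>0$, then (2.1) shows that $\bar D_kB_{k/n}\to-\frac12$, whereas $\bar D_kB_{s_n}\to0$ whenever $s_n\to s'\neq s$. By dominated convergence, the term $l=0$ satisfies
$$\frac1{n^2}\sum_{j,k<\lfloor nt\rfloor}E[\bar D_j^r\bar D_k^r(w_jw_k)]\longrightarrow4^{-r}\int_0^t\!\!\int_0^tE[f^{(r)}(B_s)f^{(r)}(B_{s'})]\,ds\,ds'=E\Delta^2.$$
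For the same reason,
$$E[\Delta_n\Delta]=\frac1n\sum_{k<\lfloor nt\rfloor}E[\bar D_k^r(w_k\Delta)]\longrightarrow E\Delta^2.$$
This proves (3.2).

Now sum over $r$ with the coefficients $a_r$. Up to an error whose $L^2$ norm has upper limit $O(M^{-H})$, the variable $V_n(f,g)_t$ equals
$$\sum_{i<M}f(B_{t_i})\big(V_n(1,g)_{t_{i+1}\wedge t}-V_n(1,g)_{t_i\wedge t}\big)+\mathbf 1_{\{H=\frac1{2q}\}}a_q\big(-\tfrac12\big)^qA(f)_t.$$
Let $n\to\infty$, using (BM), and then let $M\to\infty$. This applies to finitely many values of $t$ at once, and the lemma follows. $\square$

**Proof of Theorem 1.2.** Let $\Omega_R=\{\sup_{[0,1]}|B|<R\}$, and write $\|f\|_{(R)}$ for the norm of $L^2(-R,R)$. The term $k=0$ of $V_n(f,g)$ tends to zero in probability, so we discard it in Steps 1 and 2. Proposition 3.2, applied to $f\mathbf 1_{(-R,R)}$, then gives
$$\Big\|\mathbf 1_{\Omega_R}\sup_t|V_n(f,g)_t|\Big\|_2\le C\|f\|_{(R)}\|g\|_\gamma\tag{3.3}$$
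for every $g$ of rank at least $q$.

STEP 1. *Construction of $A$.* Let $H=\frac1{2q}$ and $g=H_q$, and let $f$ be a polynomial. By Lemma 3.3 and the portmanteau theorem, (3.3) also holds for the limit process in (1.2). The conditional expectation of this process given $B$ is $(-\frac12)^qA(f)$. Jensen's inequality therefore yields
$$\Big\|\mathbf 1_{\Omega_R}\sup_t|A(f)_t|\Big\|_2\le C\|f\|_{(R)}.\tag{3.4}$$
Polynomials are dense in $L^2_{\rm loc}$, and $P(\Omega_R)\to1$ as $R\to\infty$. Hence $A$ has a unique continuous extension to $L^2_{\rm loc}$, and this extension satisfies (3.4). It agrees with (1.1) on $\mathscr C^q$, because polynomials are dense in $\mathscr C^q$ for locally uniform convergence of the derivatives.

STEP 2. *Sufficiency.* Let $f\in L^2_{\rm loc}$. Choose polynomials $f_j\to f$ in $L^2_{\rm loc}$, and let $g_j=\sum_{r=q}^{q+j}a_rH_r$. By (3.3), for every $R$,
$$\sup_n\Big\|\mathbf 1_{\Omega_R}\sup_t|V_n(f,g)_t-V_n(f_j,g_j)_t|\Big\|_2\xrightarrow[j\to\infty]{}0.$$
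The corresponding limits in (1.2) converge uniformly in probability. Indeed, $\sigma_{g_j}\to\sigma_g$, the drift is controlled by (3.4), and the stochastic integral is controlled by Doob's inequality and the bound
$$E\Big[\mathbf 1_{\Omega_R}\int_0^1(f-f_j)^2(B_s)\,ds\Big]\le C\|f-f_j\|_{(R)}^2.$$
Lemma 3.3 and [3, Theorem 3.2] now give (1.2).

STEP 3. *A nondegeneracy property of $g$.* From now on, constants may depend on $g$. The function $\chi(x)=E\,g(x+N)=\sum_{r\ge q}a_rx^r$ is entire and nonconstant, and $\chi'(0)=0$. Choose $\varepsilon>0$ such that $\chi'(x)\neq0$ for $0<|x|\le2\varepsilon$.

Let $w,w'$ be independent standard Gaussian variables, and set $\mathcal D_b=g(b+\tau w)-g(b+\tau w')$. We claim that
$$E\big[(\mu\mathcal D_b-\mu'\mathcal D_{b'})^2\wedge1\big]\ge c\,(\mu^2\wedge1)\tag{3.5}$$
for all real $\mu,\mu'$, whenever $|b|\le2$ and $\varepsilon\le b-b'\le2\varepsilon$.

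Since $(sx)^2\wedge1\ge(s^2\wedge1)(x^2\wedge1)$, it suffices to bound the left side from below when $\mu^2+\mu'^2=1$. The parameters then range over a compact set. The left side is continuous in them, because translations are continuous in $L^1_{\rm loc}$. So we only need to check that it does not vanish.

If it vanished, the function $y\mapsto\mu g(b+y)-\mu'g(b'+y)$ would be constant a.e. Convolving with $\gamma$ and differentiating, we would get $\mu\chi'(b+x)=\mu'\chi'(b'+x)$ for all $x$. The choices $x=-b$ and $x=-b'$ force $\mu'=\mu=0$, a contradiction. This proves (3.5).

STEP 4. *Conditional anticoncentration.* Suppose that $\|f\|_{(R)}=\infty$ for some $R$. Constants may now depend on $R$ too. Realize $\beta_k=Y_k+\tau Z_k$ as in Lemma 2.1(ii), and put $d_k=Y_{k+1}-Y_k$. Let
$$\mathcal K=\{k\equiv1\ (\mathrm{mod}\ 3):n/2\le k\le n-2\},$$
and let $\mathcal G$ be generated by $Y$ and the $Z_l$ with $l\notin\mathcal K\cup(\mathcal K+1)$.

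Fix $\lambda>0$. For each $k\in\mathcal K$, group the summands of $V_n(f,g)_1$ with indices $k-1,k,k+1$. Given $\mathcal G$, the variable $V_n(f,g)_1/\lambda$ is then a constant plus a sum of independent variables $\xi_k=\psi_k(Z_k,Z_{k+1})$, $k\in\mathcal K$. Here
$$\psi_k(z,w)=\psi_k^{1}(z)+\psi_k^{2}(w)+\mu_k(z)\,g(d_k-\tau z+\tau w),\qquad \mu_k(z)=\frac{f(n^{-H}(Y_k+\tau z))}{\lambda\sqrt n},$$
for some functions $\psi_k^1,\psi_k^2$.

Take fresh independent standard Gaussian variables $z,z',w,w'$. The mixed difference eliminates $\psi_k^1$ and $\psi_k^2$:
$$\Box_k:=\psi_k(z,w)-\psi_k(z,w')-\psi_k(z',w)+\psi_k(z',w')=\mu_k(z)\mathcal D_{d_k-\tau z}-\mu_k(z')\mathcal D_{d_k-\tau z'}.$$
Subtracting one further independent copy of $\xi_k$ from each of the four terms shows that $\Box_k$ is a signed sum of four variables with the conditional law of $\tilde\xi_k$. Hence
$$E[\Box_k^2\wedge1\mid\mathcal G]\le16\,E[\tilde\xi_k^{\,2}\wedge1\mid\mathcal G].$$
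Apply (3.5) on the event $\{|d_k|\le1,\ |z|\le1,\ \varepsilon\le\tau(z'-z)\le2\varepsilon\}$, and integrate out $z'$. This gives
$$E[\tilde\xi_k^{\,2}\wedge1\mid\mathcal G]\ge c\,E\Big[\mathbf 1_{\{|d_k|\le1,|Z_k|\le1\}}\Big(\frac{f^2(B_{k/n})}{\lambda^2n}\wedge1\Big)\,\Big|\,\mathcal G\Big].$$
For $M\ge1$, let $\varphi=(f^2\wedge M)\mathbf 1_{(-R,R)}$ and
$$U_n=\frac1n\sum_{k\in\mathcal K}\mathbf 1_{\{|d_k|\le1,|Z_k|\le1\}}\,\varphi(B_{k/n}).$$
By (E), for $n\ge M/\lambda^2$,
$$P\big(|V_n(f,g)_1|\le\lambda\mid\mathcal G\big)\le C\lambda\,E[U_n\mid\mathcal G]^{-1/2}.\tag{3.6}$$

STEP 5. *Necessity.* Let $L_M=\int\varphi(x)\,dx$. Then $L_M\to\infty$ as $M\to\infty$, and we assume $L_M\ge1$.

For $k\in\mathcal K$, the variances of $B_{k/n}$, $d_k$ and $Z_k$ lie in $[\frac14,1]$; note that $\operatorname{Var}d_k=1-2\tau^2$. Their covariances are $O(n^{-\theta})$ by (2.2). For large $n$, their joint density is thus bounded below on $[-R,R]\times[-1,1]^2$, and so $EU_n\ge cL_M$.

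By (2.3), the density of $(B_s,B_t)$ is at most $C(t-s)^{-H}$ for $\frac12\le s<t\le1$. Therefore
$$EU_n^2\le CL_M^2+CML_M/n\le CL_M^2\qquad\text{for }n\ge M.$$
The Paley–Zygmund inequality gives $P(E[U_n\mid\mathcal G]\ge cL_M)\ge c_2$ for large $n$, where $c,c_2>0$ do not depend on $M$ or $\lambda$. Together with (3.6), this yields
$$\liminf_{n\to\infty}P\big(|V_n(f,g)_1|>\lambda\big)\ge c_2\big(1-C\lambda L_M^{-1/2}\big).$$
Letting $M\to\infty$, we see that the lower limit is at least $c_2$ for every $\lambda$. Hence no subsequence is tight. Theorem 1.2 is proved, and Theorem 1.1 follows. $\square$

## 4. Proof of Theorem 1.3

Here $H=1/4$, $q=2$ and $\delta=n^{-1/4}$. For $f\in\mathscr C^1$, set
$$\mathcal E_n(f)_t=f(B_{2\lfloor nt/2\rfloor/n})-f(0)-T_n(f')_t.$$

**Lemma 4.1.** *If $f\in W^{2,2}(\mathbb R)$, then $\big\|\sup_t|\mathcal E_n(f)_t|\big\|_2\le C\|f''\|_{L^2}$.*

*Proof.* Define
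$$\mathcal R(x,y)=\delta^{-2}\big[f(x+\delta y)-f(x)-\delta yf'(x)\big],$$
$$F(x,y)=\mathcal R(x,y)-E\,\mathcal R(x,N),\qquad F^*(x,y)=F(x+\delta y,-y).$$
Since $F^*(B_{(k-1)/n},X_{k-1})=F(B_{k/n},-X_{k-1})$, telescoping gives
$$\mathcal E_n(f)_t=\frac1{\sqrt n}\sum_{\substack{k\text{ odd}\\1\le k<2\lfloor nt/2\rfloor}}\big[F(B_{k/n},X_k)-F^*(B_{(k-1)/n},X_{k-1})\big].$$
With $\eta=\delta\xi$, we have
$$\hat F(\xi,y)=\widehat{f''}(\xi)\,v(y),\qquad v(y)=-\eta^{-2}\big(e^{i\eta y}-e^{-\eta^2/2}-i\eta y\big).$$
The inequality $|e^{ix}-1-ix|\le x^2/2$ shows that $\|v\|_\gamma\le C$. Moreover,
$$v_0=0,\qquad |v_1|=\frac{1-e^{-\eta^2/2}}{|\eta|}\le\frac{|\eta|}2.$$
Thus $|v|_\eta\le C$ and $[F]_n\le C\|f''\|_{L^2}$. Since $\hat F^*(\xi,y)=e^{i\eta y}\hat F(\xi,-y)$, Lemma 3.1(i) gives the same bound for $[F^*]_n$.

Proposition 3.2 now controls everything except the single term $n^{-1/2}F^*(0,X_0)$. That term has $L^2$ norm at most $Cn^{-3/8}\|f''\|_{L^2}$, because $|\mathcal R(x,y)|\le\delta^{-1/2}|y|^{3/2}\|f''\|_{L^2}$. $\square$

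**Proof of Theorem 1.3.** Clearly (b) implies (c).

STEP 1. *(a) implies the stated convergence, and hence (b).* Changing $u$ on a Lebesgue null set almost surely leaves $T_n(u)$ unchanged. We may therefore assume that $u=f'$ with $f\in W^{2,2}_{\rm loc}$.

Choose $f_j\in\mathscr C_c^\infty$ converging to $f$ in $W^{2,2}_{\rm loc}$. Apply Lemma 4.1 to $f-f_j$ multiplied by a smooth compactly supported function equal to one on $[-R,R]$. For every $R$, we get
$$\sup_n\Big\|\mathbf 1_{\Omega_R}\sup_t|\mathcal E_n(f)_t-\mathcal E_n(f_j)_t|\Big\|_2\xrightarrow[j\to\infty]{}0.$$
By (HN), $(B,\mathcal E_n(f_j))$ converges in law to $(B,\frac\kappa2\int_0^\cdot f_j''(B_s)\,dW_s)$. As in Step 2 of the proof of Theorem 1.2, this convergence passes to $f$. The stated limit for $T_n(u)$ follows by continuity of $f(B)$.

STEP 2. *A consequence of (c).* From now on, $n$ runs through a subsequence along which $T_n(u)_1$ is tight. Use Lemma 2.1(ii), and condition on $Y$ and on the $Z_k$ with $k$ odd. Then $T_n(u)_1$ is an affine function of the remaining $Z_k$. It is conditionally Gaussian, with variance at least $\tau^2Q_n$, where
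$$Q_n=\frac1{\sqrt n}\sum_{k\in J}\big(u(B_{(k+2)/n})-u(B_{k/n})\big)^2,\qquad J=\{k\equiv1\ (\mathrm{mod}\ 4):n/2\le k\le n-4\}.$$
Consequently, for all $\lambda,L>0$,
$$P(Q_n>L)\le P(|T_n(u)_1|>\lambda)+\frac\lambda{\tau\sqrt L}.$$
Hence $(Q_n)$ is tight.

STEP 3. *A bound on difference quotients.* Fix $R$, and allow constants to depend on it. For $M\ge1$, let $u_M=(-M)\vee(u\wedge M)$ and
$$\Phi(x,y)=\delta^{-2}\big(u_M(x+\delta y)-u_M(x)\big)^2\,\mathbf 1_{\{|x|\le R,\ 0\le y\le1\}},\qquad L_{n,M}=\iint\Phi(x,y)\,dx\,dy.$$
Put $\Xi_k=(B_{k/n},\beta_{k+2}-\beta_k)$. Since truncation is a contraction,
$$Q_n\ge U_n':=\frac1n\sum_{k\in J}\Phi(\Xi_k).$$
Successive conditioning and (2.3) show that the covariance matrix of $\Xi_k$ is uniformly nondegenerate for $k\in J$. It is also bounded. Hence the density of $\Xi_k$ is bounded above, and bounded below on $[-R,R]\times[0,1]$. The same conditioning shows that, for $j<k$ in $J$, the density of $(\Xi_j,\Xi_k)$ is at most $C((k-j)/n)^{-1/4}$. As $\Phi\le4M^2\sqrt n$, we obtain, for large $n$,
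$$EU_n'\ge cL_{n,M},\qquad E(U_n')^2\le CL_{n,M}^2+CM^2n^{-1/2}L_{n,M}.$$
If $n\ge M^4$ and $L_{n,M}\ge1$, the Paley–Zygmund inequality gives $P(Q_n\ge cL_{n,M})\ge c$. By tightness of $(Q_n)$, there is thus a constant $K$, independent of $M$, such that
$$\limsup_nL_{n,M}\le K.$$

STEP 4. *(c) implies (a).* The functions
$$x\mapsto\delta^{-1}\int_0^1\big(u_M(x+\delta y)-u_M(x)\big)\,dy$$
converge to $u_M'/2$ in the sense of distributions. By Jensen's inequality, their squared norms in $L^2(-R,R)$ are at most $L_{n,M}$. It follows that $u_M\in W^{1,2}(-R,R)$, with $\|u_M'\|_{(R)}\le2\sqrt K$.

In particular, the essential oscillation of $u_M$ on $(-R,R)$ is bounded uniformly in $M$. Since $u$ is finite-valued, it is bounded on a subset of $(-R,R)$ of positive measure. Therefore $u$ is essentially bounded on $(-R,R)$, and $u=u_M$ a.e. there for large $M$. As $R$ is arbitrary, (a) holds. $\square$

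## References

[1] Ben Hariz, S. (2026). A functional Breuer–Major theorem under finite variance, with application to the $R/S$ test for long memory. arXiv:2611.26793.

[2] Berman, S. M. (1969). Local times and sample function properties of stationary Gaussian processes. *Trans. Amer. Math. Soc.* **137**.

[3] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

[4] Breuer, P. and Major, P. (1983). Central limit theorems for non-linear functionals of Gaussian fields. *J. Multivariate Anal.* **13**.

[5] Burdzy, K. and Swanson, J. (2010). A change of variable formula with Itô correction term. *Ann. Probab.* **38**.

[6] Catellier, R. and Gubinelli, M. (2016). Averaging along irregular curves and regularisation of ODEs. *Stochastic Process. Appl.* **126**.

[7] Esseen, C. G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9**.

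[8] Föllmer, H., Protter, P. and Shiryaev, A. N. (1995). Quadratic covariation and an extension of Itô's formula. *Bernoulli* **1**.

[9] Gordin, M. I. (1969). The central limit theorem for stationary processes. *Dokl. Akad. Nauk SSSR* **188**.

[10] Harnett, D. and Nualart, D. (2013). Central limit theorem for a Stratonovich integral with Malliavin calculus. *Ann. Probab.* **41** 2820–2879.

[11] Lê, K. (2023). Stochastic sewing in Banach spaces. *Electron. J. Probab.* **28**.

[12] Liu, Y. and Tindel, S. (2020). Discrete rough paths and limit theorems. *Ann. Inst. H. Poincaré Probab. Statist.* **56**.

[13] Liu, Y. and Wang, X. (2024). Power variations and limit theorems for stochastic processes controlled by fractional Brownian motions. *Electron. J. Probab.* **29**, no. 115.

[14] Ma, N. and Nualart, D. (2020). Rate of convergence for the weighted Hermite variations of the fractional Brownian motion. *J. Theoret. Probab.* **33**.

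[15] Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer–Major–Donsker invariance principle. arXiv:2607.11469.

[16] Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer–Major–Donsker principles. arXiv:2610.09404.

[17] Nourdin, I. and Nualart, D. (2010). Central limit theorems for multiple Skorohod integrals. *J. Theoret. Probab.* **23** 39–64.

[18] Nourdin, I., Nualart, D. and Tudor, C. A. (2010). Central and non-central limit theorems for weighted power variations of fractional Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* **46**.

[19] Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus*. Cambridge Univ. Press.

[20] Nourdin, I. and Réveillac, A. (2009). Asymptotic behavior of weighted quadratic variations of fractional Brownian motion: the critical case $H=1/4$. *Ann. Probab.* **37** 2200–2230.

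[21] Peccati, G. and Tudor, C. A. (2005). Gaussian limits for vector-valued multiple stochastic integrals. *Séminaire de Probabilités XXXVIII*. Springer.
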